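# Infinitely many quantized states of an active particle in a double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable limit cycles of a confined walking droplet are a classical analog of quantized states. In a Lorenz-like model of such a droplet in a double-well potential, Valani and López found four types of coexisting limit cycles numerically, and noted that a full analog needs infinitely many. Infinite families have since been obtained only after truncating the wave memory and removing the drag. We prove that the unmodified model has them. For every well separation of at least $\sqrt2$ wavelengths, there are curves in parameter space on which a dense $G_\delta$ set of parameters gives infinitely many stable limit cycles. Their mean energies take infinitely many distinct values and accumulate at a finite threshold. We also show that, on open sets of parameters, each well holds a ladder of almost equally spaced levels. The number of these levels grows as the square root of the well separation, and their amplitudes obey an explicit quantization rule.

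## 1. Introduction

A quantum particle in a confining potential has infinitely many discrete energy levels. A droplet walking on a vibrating bath [1] reproduces part of this behavior by classical means. The droplet is pushed by the slowly decaying waves of its earlier bounces, and the two together form a wave-particle entity (WPE). When confined, a WPE can settle on one of a few stable periodic orbits [2, 3].

The standard description of this motion is the stroboscopic equation of Oza et al. [4]. In one dimension and with a cosine wave form, it reduces exactly to a Lorenz-like system [5]. Valani and López [6] simulated this system in a double-well potential and found four types of coexisting limit cycles. They pointed out that a more convincing analog of quantization would have a countable infinity of coexisting limit cycle attractors, a property known as megastability [7].

The closest later results change the equation. López and Valani [8, 9] cut the most recent waves out of the memory integral and used averaging to obtain an infinite ladder of limit cycles in a harmonic potential. That ladder is infinite only at zero drag, and they report finding no megastability in the untruncated equation [8]. Montes [10] obtains quantized levels by replacing the wave with a complex wavelet that carries an internal phase.

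Here we keep the model of Ref. [6] unchanged, with full memory and positive drag. We prove that it can have arbitrarily many stable levels in each well (Theorem 1), and infinitely many stable levels that cross the barrier (Theorem 2).

Several ideas are borrowed. Energy balance as a selection rule is the Melnikov method, discussed for droplets in Ref. [9]. Blitstein et al. [11] traced quantization to waves emitted at stationary points of the path. Infinitely many sinks near a homoclinic tangency go back to Newhouse [12], and Robinson [13] showed how to extract sinks from one-parameter families. Moving along a tangency while varying a ratio of Lyapunov exponents is an idea of Gonchenko, Shilnikov and coworkers [14], also used in Ref. [15]. Our contribution is to find these structures in the droplet equation and to control them analytically.

Section 2 rescales the equations, and Sec. 3 treats the levels within a well. Section 4 derives a return map for barrier-crossing motion, which Sec. 5 uses to prove megastability. Section 6 discusses the scope of the results.

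## 2. Dynamical equations

The model of Ref. [6] is

$$
\begin{aligned}
\dot x_d&=X, &\dot X&=Y-X-Ax_d^3+Bx_d,\\
\dot Y&=-Y/\tau+XZ,\quad &\dot Z&=R-Z/\tau-XY .
\end{aligned}\tag{1}
$$

Here $x_d$ and $X$ are the position and velocity of the particle, $Y$ is the wave force and $Z$ is the wave height. The wave amplitude $R$, the memory $\tau$, and $A,B$ are positive. The wavelength is $2\pi$. The potential $V=Ax_d^4/4-Bx_d^2/2$ has well separation $W=2\sqrt{B/A}$ and barrier height $H=B^2/(4A)$.

As in Ref. [6], the energy level $\bar E$ of a limit cycle is the time average of $X^2/2+V$. We call a cycle *stable* if all its nontrivial Floquet multipliers lie strictly inside the unit circle.

An unbounded ladder like that of Ref. [8] cannot occur in this model.

**Proposition 1.** *For fixed parameters, all periodic orbits of Eq. (1) lie in one bounded set.*

*Proof.* We have $\frac12\frac{d}{dt}(Y^2+Z^2)=RZ-(Y^2+Z^2)/\tau$. Evaluating this at a maximum gives $Y^2+Z^2\le R^2\tau^2$ on any periodic orbit. The coercive function $\mathcal L=X^2/2+x_dX/2+x_d^2/4+V$ satisfies

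$$\dot{\mathcal L}=-X^2/2-x_dV'(x_d)/2+Y(X+x_d/2).$$

For $|Y|\le R\tau$ this vanishes only on a bounded set. That bounds the maximum of $\mathcal L$ along the orbit. ∎

We use the parameters

$$
L=\frac W2,\qquad \mu=\frac1{\tau\sqrt B},\qquad \alpha=\frac{4H}{R},\qquad \varepsilon=\frac{R}{4H\sqrt B}.\tag{2}
$$

They can be chosen freely, since $B=(\alpha\varepsilon)^{-2}$, $A=B/L^2$, $R=BL^2/\alpha$ and $\tau=\alpha\varepsilon/\mu$. Put $x_d=Lq$ and $Z+\mathrm iY=RB^{-1/2}e^{\mathrm iLq}w$, and measure time in units of $B^{-1/2}$. Then Eq. (1) becomes, exactly,

$$
\ddot q-q+q^3=\varepsilon\left[-\alpha\dot q+L\,\mathrm{Im}(we^{\mathrm iLq})\right],\qquad \dot w=e^{-\mathrm iLq}-\mu w .\tag{3}
$$

This system is invariant under the reflection $(q,w)\mapsto(-q,w^*)$. The scaled energy $E=\dot q^2/2-q^2/2+q^4/4=(X^2/2+V)/(4H)$ obeys

$$
\dot E=\varepsilon\mathcal P,\qquad \mathcal P=-\alpha\dot q^2-\mathrm{Re}\Big(w\,\frac{d}{dt}e^{\mathrm iLq}\Big).\tag{4}
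$$

Throughout, we choose $L$ first, then a small $\mu$, and then a small $\varepsilon$.

## 3. Quantized states within a well

### 3.1. Energy balance

For $\varepsilon=0$, label the orbits in the right well by $\sigma=1+4E\in(0,1)$. Their turning points are $q_\pm=(1\pm\sqrt\sigma)^{1/2}$. The width $\Delta=q_+-q_-$ is an increasing function of $\sigma$ with $\Delta'>0$. Let $T(\sigma)$ be the period and $K(\sigma)=\langle\dot q^2\rangle$ the mean square velocity.

**Lemma 1.** *$K$ has a unique critical point $\sigma_c$, and $K''(\sigma_c)<0$.*

*Proof.* The substitution $q^2=1+\sqrt\sigma\cos\vartheta$ gives $T=\sqrt2\,\pi\,{}_2F_1(\frac14,\frac34;1;\sigma)$. Hence $(\sigma(1-\sigma)T')'=3T/16$. The action $KT$ satisfies $(KT)'=T/4$, so integration gives $\sigma(1-\sigma)T'=3KT/4$. Therefore

$$4K'=1-\frac{3K^2}{\sigma(1-\sigma)} .$$

In particular $K<\sigma/4$. At a critical point $3K^2=\sigma(1-\sigma)$, which forces $\sigma>16/19$. There $4K''=(1-2\sigma)/(\sigma(1-\sigma))<0$, so every critical point is a nondegenerate maximum, and there is at most one. One exists because $K\to0$ at both ends of $(0,1)$. ∎

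Along such an orbit, write $e^{-\mathrm iLq}=\sum_k c_ke^{\mathrm ik\Omega t}$ with $\Omega=2\pi/T$. The periodic wave field has Fourier coefficients $c_k/(\mu+\mathrm ik\Omega)$. Integrating by parts in Eq. (4), the mean power is

$$
M_\mu(\sigma)=\langle\mathcal P\rangle=\sum_{k\ne0}\frac{k^2\Omega^2|c_k|^2}{\mu^2+k^2\Omega^2}-\alpha K .
$$

Since $\sum|c_k|^2=1$, as $\mu\to0$ this converges in $C^1$ on compact sets to

$$M_0=1-|c_0|^2-\alpha K. \tag{5}$$

**Lemma 2.** *If $M_\mu(\sigma)=0$ and $M_\mu'(\sigma)<0$, then for small $\varepsilon$ there is a stable limit cycle that converges to the orbit $\sigma$ as $\varepsilon\to0$.*

*Proof.* The return map to $\{\dot q=0,\ q>1\}$ has the form

$$(E,w)\mapsto\big(E+\varepsilon\Pi(E,w,\varepsilon),\ e^{-\mu T}w+w_1(E)+O(\varepsilon)\big).$$

Solve the second fixed point equation for $w$ and substitute it into the first. At $\varepsilon=0$ the resulting equation is $TM_\mu=0$, so the implicit function theorem gives a fixed point. Two multipliers tend to $e^{-\mu T}$. Eliminating $w$ from the eigenvalue equation shows that the third is $1+4\varepsilon TM_\mu'+O(\varepsilon^2)$. ∎

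### 3.2. The quantization rule

Define the following positive constants, with all functions evaluated at $\sigma_c$:

$$
a=\frac{2\pi}{T^2\sqrt\sigma}\Big(\frac1{q_+}+\frac1{q_-}\Big),\qquad b=\frac{4\pi}{T^2\sqrt{\sigma q_+q_-}},\qquad s_c=\sqrt{\frac{2Kb}{|K''|}} .
$$

**Theorem 1.** *Let $L$ be large and $\alpha=(1-a/L)/K(\sigma_c)$. For small $\mu$, and then small $\varepsilon$, each well contains a family of*

$$\frac{s_c\Delta'(\sigma_c)}{\sqrt2\,\pi}\sqrt L+O(1)$$

*stable limit cycles, labeled by consecutive integers $n$. Write their energies as $\bar E_n=H(\sigma_c-1+s_n/\sqrt L)$. Then*

$$
\max x_d-\min x_d=2\pi n+\arcsin(s_n^2/s_c^2)+O(L^{-1/2}),
$$

$$
\bar E_{n+1}-\bar E_n=\frac{2\pi H}{L\Delta'(\sigma_c)}\big(1+O(L^{-1/2})\big).
$$

*All these cycles persist on an open set of parameters $(A,B,R,\tau)$.*

*Proof.* The phase in $c_0=\langle e^{-\mathrm iLq}\rangle$ is stationary only at the turning points, where $|\ddot q|=q_\pm\sqrt\sigma$. The method of stationary phase gives

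$$
c_0=\frac1T\sum_\pm\Big(\frac{2\pi}{Lq_\pm\sqrt\sigma}\Big)^{1/2}e^{-\mathrm iLq_\pm\pm\mathrm i\pi/4}\,\big(1+O(L^{-1})\big).
$$

Near $\sigma_c$, the $O(L^{-1})$ terms have $\sigma$-derivatives of the same order. Put $\sigma=\sigma_c+s/\sqrt L$ with $s$ bounded. Then $L|c_0|^2=a+b\sin L\Delta+O(L^{-1/2})$. Expanding $K$ about its maximum in Eq. (5), we obtain

$$
\begin{aligned}
LM_0&=b\left(s^2/s_c^2-\sin L\Delta\right)+O(L^{-1/2}),\\
M_0'&=-b\,\Delta'(\sigma_c)\cos L\Delta+O(L^{-1/2}).
\end{aligned}\tag{6}
$$

Take any integer $n$ such that $L\Delta=2\pi n$ for some $|s|\le s_c/\sqrt2$. The number of such integers is the count in the statement. On the interval $|L\Delta-2\pi n|\le\pi/3$, Eq. (6) shows that $M_0'<0$ and that $M_0$ changes sign. So $M_0$ has exactly one zero there, with $L\Delta=2\pi n+\arcsin(s^2/s_c^2)+O(L^{-1/2})$.

Consecutive zeros differ by $O(L^{-1/2})$ in $s$, and hence by $2\pi+O(L^{-1/2})$ in $L\Delta$. This gives the energy spacing. The zeros persist for small $\mu$, Lemma 2 turns them into stable cycles, and reflection gives the left well. Stable cycles persist under small changes of all parameters. ∎

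Successive levels therefore differ in extent by almost exactly one wavelength.

## 4. Motion across the barrier

### 4.1. The return map

The unperturbed separatrix is $q_0(t)=\sqrt2\,\mathrm{sech}\,t$. Define

$$
\phi=e^{-\mathrm iLq_0}-1,\qquad v_0(t)=\int_{-\infty}^t\phi(s)e^{-\mu(t-s)}ds,\qquad \nu=\nu_1+\mathrm i\nu_2=\int_{\mathbb R}\phi\, e^{\mu t}dt .
$$

The wave field along the separatrix is $\mu^{-1}+v_0$. We have $v_0=O(e^{t})$ as $t\to-\infty$, and $v_0=\nu e^{-\mu t}+O(e^{-t})$ as $t\to\infty$.

**Lemma 3.** *If $W\ge2\sqrt2\,\pi$ and $\mu$ is small, then $|\nu_1|>|\nu_2|>0$.*

*Proof.* By continuity it suffices to take $\mu=0$. Put $x=\sqrt2L\ge2\pi$ and $\mathrm{sech}\,t=\sin\vartheta$. Then

$$
-\nu_1=2\int_0^{\pi/2}\frac{1-\cos(x\sin\vartheta)}{\sin\vartheta}d\vartheta\ge2\int_0^{2\pi}\frac{1-\cos y}{y}dy>4.8,
$$

$$
-\nu_2=2\int_0^{\pi/2}\frac{\sin(x\sin\vartheta)}{\sin\vartheta}d\vartheta=\pi\int_0^xJ_0(y)\,dy .
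$$

The areas of the successive arches of $J_0$ decrease [16], and the first has area $1.470\ldots$ Hence $0<-\nu_2<3\pi/2<4.8$. The numerical values are tabulated in Ref. [17]. ∎

From now on, fix $W\ge2\sqrt2\,\pi$ and a small $\mu<1/2$. Constants may depend on both. Set

$$C=\nu_1^2-\nu_2^2>0,\qquad \omega=(\omega_1,\omega_2)=(\nu_1^2,\nu_2^2)/C,$$

so that $\omega_2>0$ and $\omega_1=1+\omega_2$. We replace $\alpha$ by a new parameter $\beta$ through

$$
\eta=\Big(\frac{\varepsilon\mu^2C}{16}\Big)^{\mu/(1-\mu)},\qquad
\alpha=\frac34\int_{\mathbb R}|\dot v_0|^2dt-\frac34\mu^2C\eta\,(\mu^{-1}-1+\beta).\tag{7}
$$

Then $\eta\to0$ as $\varepsilon\to0$, and $\alpha>0$ for small $\varepsilon$.

Consider a flight of duration $T$ from a turning point near $q=\sqrt2$ to the next one, near $q=-\sqrt2$. Label it by $h>0$ and $z=(\xi,\zeta)\in\mathbb R^2$, where

$$
e^{-\mu T}=\eta h^\mu,\qquad w(0)=\mu^{-1}+v_0(0)+y,\qquad y=\nu_1\xi-\mathrm i\nu_2\zeta .
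$$

Let $\Phi$ be the map given by one flight followed by reflection. Its attracting periodic orbits give stable limit cycles of Eq. (1) that visit both wells.

**Proposition 2.** *Let $h$ and $\beta$ range over compact subsets of $(0,\infty)$, and let $z$ range over a sufficiently small fixed ball. For small $\varepsilon$, the variables $(h,z)$ are coordinates on the section, and*

$$\Phi(h,z)=\big(F(h,z),\ \eta\,G(h,z)\big).$$

*The functions $F,G$ are analytic in $(h,z,\beta,\varepsilon)$. As $\varepsilon\to0$ they converge, with all derivatives in $(h,z,\beta)$, to*

$$
F_0=f(h)-\frac{h^\mu}{\mu}\,\omega\cdot z,\qquad G_0=h^\mu(1+\xi,\ 1-\zeta),\qquad f(h)=h-1-\frac{h^\mu-1}{\mu}+\beta .\tag{8}
$$

*Proof.* We prescribe $T$ and solve a boundary value problem, in the spirit of Lin's method [18]. Note that

$$16e^{-T}=\varepsilon\mu^2C\eta\,h,\qquad \varepsilon T\ll e^{-T/2}\ll\eta,\tag{9}$$

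where the inequalities use $\mu<1/2$.

*The flight.* Put $q=\hat q+r$ with $\hat q=q_0(t)-q_0(t-T)$, and impose $\dot q(0)=\dot q(T)=0$. The function $\hat q$ satisfies the unperturbed equation and these boundary conditions up to $O(e^{-T})$.

The operator $r\mapsto(\ddot r-r+3\hat q^2r,\ \dot r(0),\ \dot r(T))$ on $C^2[0,T]$ has an inverse bounded uniformly for large $T$. If it did not, normalizing and translating a sequence of counterexamples would give a nonzero bounded solution of one of two limit problems. The first is $\ddot r=r$ on the line, which has none. The second is $\ddot r-r+3q_0^2r=0$ on a half-line with $\dot r(0)=0$. Its bounded solutions would be multiples of $\dot q_0$, and $\ddot q_0(0)\neq0$ excludes these.

By variation of constants, $w$ is a bounded Lipschitz functional of $q$, uniformly in $T$. The contraction principle therefore gives a locally unique solution with $\|r\|_{C^2}=O(\varepsilon)$. By Eq. (9), $\dot q<0$ on $(0,T)$. Since $e^{-\mathrm iLq}-1=\phi(t)+\phi(t-T)^*+O(\varepsilon)$, we also get

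$$
w=\mu^{-1}+v_0(t)+v_0(t-T)^*+ye^{-\mu t}+O(\varepsilon).\tag{10}
$$

After reflection, the next value of $y$ is thus

$$\tilde y=(\nu+y)^*e^{-\mu T}+O(\varepsilon),$$

which gives $G_0$.

*The energy.* At mid-flight $q=O(\varepsilon)$ and $\dot q=2\dot q_0(T/2)+O(\varepsilon)$. Hence $E(T/2)=16e^{-T}+o(\varepsilon\eta)$. Define

$$
\mathcal P_0=-\alpha\dot q_0^2-\mathrm{Re}\big[(\mu^{-1}+v_0)\dot\phi^*\big],\qquad
m_\pm=\int_{\mathbb R_\pm}\mathcal P_0\,dt,\qquad \kappa_\pm=\int_{\mathbb R_\pm}e^{-\mu t}\dot\phi^*dt .
$$

Integrate Eq. (4) from $T/2$ to each end, using Eq. (10) and reflecting the second half of the flight. The error in each integral of $\mathcal P$ is $O(e^{-T/2}+\varepsilon T)=o(\eta)$. This gives

$$
\begin{aligned}
E(0)&=16e^{-T}-\varepsilon\,[m_+-\mathrm{Re}(\kappa_+y)]+o(\varepsilon\eta),\\
E(T)&=16e^{-T}+\varepsilon\,[m_--\mathrm{Re}(\kappa_-\tilde y)]+o(\varepsilon\eta).
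\end{aligned}\tag{11}
$$

Integration by parts, the evenness of $\phi$, and $\phi=\dot v_0+\mu v_0$ give

$$\kappa_++\kappa_-=\mu\nu^*,\qquad m_++m_-=\int_{\mathbb R}|\dot v_0|^2dt-\tfrac43\alpha .$$

The next flight, of duration $\tilde T$, starts with energy $E(T)$. Therefore

$$
16e^{-\tilde T}=16e^{-T}+\varepsilon\big[m_++m_--\mu e^{-\mu T}\,\mathrm{Re}(\nu^2+\nu y)\big]+o(\varepsilon\eta).
$$

Dividing by $\varepsilon\mu^2C\eta$ and using Eq. (7) gives $F_0$.

*Derivatives.* Treat $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$ as separate variables, and let $(h,z,\beta)$ range over a small fixed complex neighborhood. Solve along the straight segment from $0$ to the complex number $T$. Its argument is $O(1/|T|)$, so the linear operator changes by $O(1/|T|)$, and all the estimates above still hold.

The error terms are holomorphic, so Cauchy's estimates control their derivatives. In particular $\partial_hE(0)=\varepsilon\mu^2C\eta\,(1+o(1))$. Hence $(h,z)$ are coordinates, and the matching equation can be solved for the next value of $h$ by the implicit function theorem. ∎

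### 4.2. The limiting map

The map $f$ is strictly convex, with minimum $f(1)=\beta$. Let $g_0$ and $g_1$ be its inverse branches with values in $h<1$ and $h>1$, respectively.

**Lemma 4.** *For small $\mu$ there is $\beta_0>0$ at which the following hold.*

1. *$f$ has a fixed point $p<1$ with $f'(p)<-1$.*
2. *The function $\beta-g_0g_1g_1(p)$ of $\beta$ has a simple zero.*
3. *The sequences $g_0^k(1)$ and $g_0^k(g_1(p))$ are defined and converge to $p$.*

*Proof.* These properties persist under small changes of $f$, so it suffices to treat $\mu=0$. Then $f=\psi+\beta$ with $\psi(h)=h-1-\ln h$.

Let $10^{-3}\le\beta\le1/50$. The fixed point $p=e^{\beta-1}$ lies in $(0.36,0.38)$, and $f'(p)=1-1/p<-1$.

Put $p_1=g_1(p)$ and $p_2=g_1(p_1)$. Comparing with the values of $\psi$ at $2$, $2.2$, $4$ and $5$ gives $2<p_1<2.2$ and $4<p_2<5$. Implicit differentiation gives $|dp_1/d\beta|<2$ and $|dp_2/d\beta|<4$. Meanwhile $f(\beta)=2\beta-1-\ln\beta$ falls from above $5$ to below $4$, with derivative at most $-48$. So $f(\beta)-p_2$ has a simple zero $\beta_0$, which proves item 2.

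At $\beta_0$, the map $g_0$ is decreasing and sends $[\beta_0,p_2]$ onto $[\beta_0,1]$. Its orbits converge to $p$ unless it has a 2-cycle. A 2-cycle of $f$ has the form $pe^{\pm s}$ with $2p\sinh s=s$. If it lay in $(0,1]$, then $0<s<1$. But then $2p\sinh s/s<0.76\sinh1<1$, a contradiction. ∎

At $\beta_0$ the critical orbit is $1\to\beta_0\to p_2\to p_1\to p$.

## 5. Megastability and energy splitting

**Theorem 2.** *Let $W\ge2\sqrt2\,\pi$ and let $\mu>0$ be sufficiently small. There are $\varepsilon_0>0$, an analytic function $\alpha(\varepsilon)>0$ on $(0,\varepsilon_0)$, and a dense $G_\delta$ subset $\mathcal G\subset(0,\varepsilon_0)$ with the following property.*

*For every $\varepsilon\in\mathcal G$, Eq. (1) with the parameters (2) has infinitely many stable limit cycles, each visiting both wells. An infinite sequence of them has periods $\mathcal T_n\to\infty$ and strictly increasing energies $\bar E_n$. These energies converge to a finite limit $\bar E_\infty$, and*

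$$\frac{C_1}{\mathcal T_n}\le\bar E_\infty-\bar E_n\le\frac{C_2}{\mathcal T_n}$$

*with positive constants independent of $n$.*

### 5.1. Orbits with prescribed itineraries

Let $P=(h_P,z_P)$ be the fixed point of $\Phi$ near $(p,0)$. Fix a short closed interval $U$ centered at $1$, and let $u\in U$. We write $0$ or $1$ for a point to the left or right of $U$, and use three kinds of words:

- past words $\cdots000\,1\,0^j$, ending at index $-1$ and followed by $h_0=u$;
- future words $011\,0^l\,1\,000\cdots$, starting at index $1$;
- finite words $011\,0^l\,1\,0^m\,1\,0^j$, on the indices $1,\dots,N-1$ and followed by $h_N=u$.

Here $l,m,j\ge N_0$ for a large fixed $N_0$. In the first two kinds we allow $j=\infty$ and $l=\infty$, meaning that the isolated letter $1$ is absent.

For $\beta$ near $\beta_0$, each word determines an orbit $(r_k)$ of $f$. It is obtained by applying $g_0,g_1$ backwards from $u$, or from $p$ for a future word. By Lemma 4, these orbits stay in two compact intervals, one on each side of $U$. They are near $p$ except at boundedly many indices. So products of consecutive factors $1/|f'(r_k)|$ decay exponentially, uniformly in the word.

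We continue these orbits to $\Phi$, prescribing $z$ at a finite left end and $h$ at a finite right end. At $\varepsilon=0$ the linearized equations are

$$\delta z_{k+1}=\text{given},\qquad \delta h_{k+1}-f'(r_k)\,\delta h_k-\partial_zF_0\cdot\delta z_k=\text{given}.$$

Solving backwards for $\delta h$ shows that their inverse is bounded in the supremum norm, uniformly in the word. For small $\varepsilon$, the implicit function theorem gives unique nearby solutions, analytic in the data.

The bound on the inverse survives an exponential weight of small rate. Hence two solutions whose words agree on a long stretch are exponentially close there, away from any end at which their boundary data differ.

A past word now gives a curve $z_0=\mathcal Z_j(u)$, and a future word gives a surface $h_1=\mathcal H_l(z_1)$. For a finite word we impose $z_1=\eta G(u,z_N)$. Define the gaps

$$
\begin{aligned}
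D_{lj}(u)&=F(u,\mathcal Z_j(u))-\mathcal H_l\big(\eta G(u,\mathcal Z_j(u))\big),\\
D_{lmj}(u)&=F(u,z_N)-h_1 .
\end{aligned}
$$

A zero of $D_{lmj}$ is a periodic orbit of $\Phi$. Its least period is $N$, since it visits $U$ once per period. By exponential closeness, $D_{lmj}\to D_{lj}$ uniformly as $m\to\infty$.

For large $N_0$ and small $\varepsilon$, every gap is uniformly $C^2$-close, in $(u,\beta)$, to $f(u)-g_0g_1g_1(p)$. Each is therefore strictly convex in $u$, with an interior minimum. Call the minimum values $d_{lj}$ and $d_{lmj}$.

By item 2 of Lemma 4, the equation $d_{\infty\infty}=0$ has an analytic solution $\beta(\varepsilon)\to\beta_0$. This is a curve of homoclinic tangencies to $P$. Through Eq. (7) it defines the function $\alpha(\varepsilon)$ of Theorem 2. We stay on this curve from now on.

### 5.2. Two competing rates

**Lemma 5.** *There are positive analytic functions $\gamma(\varepsilon)$ and $\lambda(\varepsilon)$, with $\gamma\to|f'(p)|$ and $\lambda\asymp\eta$ as $\varepsilon\to0$, such that the following holds. For fixed small $\varepsilon$ and even $l,j\to\infty$,*

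$$
D_{l\infty}-D_{\infty\infty}=(\gamma+o(1))^{-l},\qquad D_{lj}-D_{l\infty}=-(\lambda+o(1))^{j},
$$

*uniformly in $u$, and in the second formula uniformly in $l$.*

*Proof.* The difference of two orbits of $\Phi$ satisfies

$$
\delta h_{k+1}=\mathsf a_k\delta h_k+\mathsf b_k\cdot\delta z_k,\qquad \delta z_{k+1}=\eta\,(\mathsf c_k\delta h_k+\mathsf M_k\delta z_k),
$$

where the coefficients are averages of the derivatives of $F$ and $G$. When both points carry the same letter, $\mathsf a_k$ is bounded away from zero. It is negative for the letter $0$ and positive for the letter $1$.

*Future.* Compare the words $l$ and $\infty$ with the same $z_1$. Then $\delta z_k=\mathsf s_k\delta h_k$, where

$$\mathsf s_1=0,\qquad \mathsf s_{k+1}=\eta\,\frac{\mathsf c_k+\mathsf M_k\mathsf s_k}{\mathsf a_k+\mathsf b_k\cdot\mathsf s_k}.$$

This recursion is a contraction, and $\mathsf s_k=O(\eta)$. Away from the ends of the block $0^l$, the factors $\delta h_{k+1}/\delta h_k=\mathsf a_k+\mathsf b_k\cdot\mathsf s_k$ therefore converge to the unstable multiplier $-\gamma$ of $P$.

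At index $l+4$, the difference $\delta h$ is close to $p_1-p>0$. Exactly $l+1$ of the preceding factors are negative. For even $l$, this gives $\mathcal H_\infty-\mathcal H_l=(\gamma+o(1))^{-l}$, which is the first formula.

*Past.* Compare the words $j$ and $\infty$ with the same $h_0=u$. For $-j\le k\le0$ we have $\delta h_k=\ell_k\cdot\delta z_k$, where

$$\ell_0=0,\qquad \ell_k=\frac{\eta\,\mathsf M_k^{\mathsf T}\ell_{k+1}-\mathsf b_k}{\mathsf a_k-\eta\,\mathsf c_k\cdot\ell_{k+1}} .$$

This is again a contraction, with $\ell_k=-\mathsf b_k/\mathsf a_k+O(\eta)$. Hence $\delta z_{k+1}=-\eta\,\mathsf Q_k\delta z_k$ with $\mathsf Q_k=-\mathsf M_k-\mathsf c_k\ell_k^{\mathsf T}$. Put $\chi=r_k^{\mu-1}>1$. By Eq. (8), as $\varepsilon\to0$,

$$
\mathsf Q_k\to\frac{r_k^\mu}{\chi-1}\begin{pmatrix}1+\chi\omega_2&\chi\omega_2\\ \chi\omega_1&\chi\omega_1-1\end{pmatrix}.
$$

All four entries are positive, because $\omega_2>0$ and $\omega_1>1$. The starting vector also has positive entries, since $\delta z_{-j}/\eta$ is close to $(p_1^\mu-p^\mu)(1,1)$.

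At fixed $\varepsilon$, away from the ends of the block $0^j$, the matrices $\mathsf Q_k$ converge to the positive matrix $\mathsf Q$ associated with $P$. Let $\lambda$ be $\eta$ times the Perron eigenvalue of $\mathsf Q$. This eigenvalue is simple, so $\lambda$ is analytic.

For any $\delta>0$, all but boundedly many of the $\mathsf Q_k$ lie entrywise between $(1-\delta)\mathsf Q$ and $(1+\delta)\mathsf Q$. So for even $j$, both entries of $\mathcal Z_j-\mathcal Z_\infty$ equal $(\lambda+o(1))^j$. Finally, the $z$-gradient of $F-\mathcal H_l(\eta G)$ is close to $-u^\mu\omega/\mu$, whose entries are negative. The mean value theorem gives the second formula. ∎

### 5.3. Stable cycles

The function

$$\theta(\varepsilon)=\frac{\ln(1/\lambda)}{\ln\gamma}$$

is analytic and tends to infinity as $\varepsilon\to0$. It is therefore nonconstant on every subinterval of $(0,\varepsilon_0)$.

In any such subinterval, choose $\varepsilon_1,\varepsilon_2$ with $\theta(\varepsilon_1)<\theta(\varepsilon_2)$. Let even $l,j$ tend to infinity, with $l/j$ converging to a number strictly between these two values. At $\varepsilon_1$ the negative term of Lemma 5 dominates, and at $\varepsilon_2$ the positive term dominates. Since $d_{\infty\infty}=0$, we get $d_{lj}(\varepsilon_1)<0<d_{lj}(\varepsilon_2)$. For large $m$, it follows that

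$$d_{lmj}(\varepsilon_1)<0<d_{lmj}(\varepsilon_2).$$

Let $\varepsilon_*$ be a boundary point of the set $\{d_{lmj}<0\}$ lying between $\varepsilon_1$ and $\varepsilon_2$. At $\varepsilon_*$ the convex function $D_{lmj}$ has a double zero. At nearby points of that set it has two simple zeros, with slopes of opposite sign.

Let $\mathcal M=D\Phi^N$ at the periodic orbit given by a zero. The $3N$ equations for a periodic orbit have Jacobian determinant $\pm\det(I-\mathcal M)$. Eliminating all unknowns except $u$ is exactly the nondegenerate boundary value problem of Sec. 5.1. Therefore

$$\det(I-\mathcal M)=D_{lmj}'(u)\times(\text{a continuous nonzero factor}).\tag{12}$$

At the double zero, one multiplier thus equals $1$.

Two rows of $D\Phi$ are $O(\eta)$, so its second exterior power has norm $O(\eta)<1$. The product of any two multipliers consequently has modulus less than $1$. At the double zero, the other two multipliers are therefore strictly inside the unit circle.

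By Eq. (12), the remaining multiplier lies on opposite sides of $1$ at the two nearby simple zeros. One of these two orbits is stable.

Let $\mathcal O_k$ be the set of $\varepsilon$ for which some $D_{lmj}$ with $l,m,j\ge k$ has a zero giving a stable orbit. This set is open, and we have just shown that it is dense. By Baire's theorem, $\mathcal G=\bigcap_k\mathcal O_k$ is a dense $G_\delta$. For $\varepsilon\in\mathcal G$ there are stable cycles with arbitrarily large least periods. This proves the first part of Theorem 2.

### 5.4. Energy levels

Let $\mathcal I(h,z)=\int_0^TE\,dt$ over one flight. Integration by parts gives

$$
\mathcal I=TE(T/2)-\varepsilon\int_0^{T/2}t\,\mathcal P\,dt+\varepsilon\int_{T/2}^T(T-t)\mathcal P\,dt .
$$

The estimates that led to Eq. (11) then give

$$\mathcal I=\varepsilon\,[I_0+\Lambda(z)+O(\eta T)],$$

where $\Lambda$ is a fixed linear function. The error bound also holds for first derivatives, by Cauchy's estimates. The constant is

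$$
I_0=-\int_{\mathbb R}t\,\mathcal P_0\,dt=\frac1\mu\int_{\mathbb R}(1-\cos Lq_0)\,dt+O(1).
$$

This $O(1)$ term is uniform in $\mu$, because $|v_0|\le\int|\phi|$. Hence $I_0>0$ for small $\mu$. The cycle through $P$ has mean scaled energy

$$e_P=\frac{\mathcal I_P}{T_P}=\frac{\varepsilon\,(I_0+o(1))}{T_P}>0 .$$

Now take any periodic orbit from Sec. 5.3, and sum over one period. It makes three excursions from $P$. Exponential closeness gives $\sum|h_k-h_P|=O(1)$, and the form of $\Phi$ then gives $\sum|z_k-z_P|=O(\eta)$. Both bounds are uniform in the word. Since $T_k-T_P=-\ln(h_k/h_P)$, we obtain

$$
\sum_k(\mathcal I_k-e_PT_k)=e_P\sum_k\ln\frac{h_k}{h_P}+O(\varepsilon\eta T_P).\tag{13}
$$

The last term is $o(e_P)$, because $\eta T_P^2\to0$.

The quantity $F-h$ vanishes at $P$ and sums to zero over the period. By Eq. (8), this implies $\sum(h_k^\mu-h_P^\mu)=o(1)$, uniformly in the word. With $x_k=(h_k/h_P)^\mu$ and $\psi(x)=x-1-\ln x\ge0$, we therefore have

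$$\mu\sum_k\ln\frac{h_k}{h_P}=\sum_k(x_k-1)-\sum_k\psi(x_k)=o(1)-\sum_k\psi(x_k).$$

The last sum is bounded above. It is also bounded away from zero, by the term with $h_k=u$. So the right side of Eq. (13) lies between two fixed negative multiples of $e_P$.

Divide Eq. (13) by $\sum T_k$, which is the scaled period of the limit cycle or half of it. This gives the bounds in Theorem 2, with $\bar E_\infty=4He_P$. Since the periods are unbounded, a subsequence has strictly increasing energies. ∎

## 6. Discussion and Conclusion

The Lorenz-like model of Ref. [6] supports a countably infinite set of stable limit cycles, with infinitely many distinct energies. No truncation of the memory is needed, and the drag is positive. By Proposition 1, any infinite spectrum of this model must accumulate at a finite energy. In this respect it resembles the bound states of hydrogen more than those of a harmonic oscillator.

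The two theorems rest on different effects. Within a well, the drag power is stationary at $\sigma_c$, so the weak interference between waves from the two turning points decides the energy balance over many wavelengths. Across the barrier, the wave left in one well removes energy from the next loop in the other. This folds the return map and produces the tangencies that generate stable cycles.

Both results are asymptotic. They require weak drag, which in the units of Eq. (1) means large $B$ and $R$ and small $\tau$, with $\tau\sqrt B$ large. We give no explicit thresholds for $\mu$ and $\varepsilon$, so the theorems do not cover the particular parameter values simulated in Ref. [6]. Any finite number of the cycles in Theorem 2 persists on an open set of parameters. The infinite family is established only on a dense $G_\delta$ subset of the tangency curve, and we make no claim about the measure of that set or the size of the basins. Whether many of these levels are accessible at experimental values of the drag remains open.

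## References

[1] Y. Couder, S. Protière, E. Fort, A. Boudaoud, Nature 437 (2005) 208.

[2] S. Perrard, M. Labousse, M. Miskin, E. Fort, Y. Couder, Nat. Commun. 5 (2014) 3219.

[3] M. Durey, P. A. Milewski, J. W. M. Bush, Chaos 28 (2018) 096108.

[4] A. U. Oza, R. R. Rosales, J. W. M. Bush, J. Fluid Mech. 737 (2013) 552.

[5] M. Durey, Chaos 30 (2020) 103115; R. N. Valani, Chaos 32 (2022) 023129.

[6] R. N. Valani, Á. G. López, Quantum-like behavior of an active particle in a double-well potential, Chaos Solitons Fractals 186 (2024) 115253, arXiv:2401.05616.

[7] J. C. Sprott, S. Jafari, A. J. M. Khalaf, T. Kapitaniak, Eur. Phys. J. Spec. Top. 226 (2017) 1979.

[8] Á. G. López, R. N. Valani, Megastable quantization in generalized pilot-wave hydrodynamics, arXiv:2410.12849.

[9] Á. G. López, R. N. Valani, Energy self-balance as the physical basis of orbit quantization, arXiv:2505.06700.

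[10] J. Montes, Emergence of Schrödinger eigenstates from a single deterministic trajectory with an internal phase, arXiv:2612.18737.

[11] A. M. Blitstein, R. R. Rosales, P. J. Sáenz, Phys. Rev. Lett. 132 (2024) 104003.

[12] S. E. Newhouse, Topology 13 (1974) 9.

[13] C. Robinson, Commun. Math. Phys. 90 (1983) 433.

[14] S. V. Gonchenko, L. P. Shil'nikov, O. V. Sten'kin, D. V. Turaev, Comput. Math. Appl. 34 (1997) 111.

[15] M. Benedicks, M. Martens, L. Palmisano, Newhouse laminations, arXiv:1811.00617.

[16] R. G. Cooke, A monotonic property of Bessel functions, J. London Math. Soc. 12 (1937) 180.

[17] M. Abramowitz, I. A. Stegun, Handbook of Mathematical Functions, Chaps. 5 and 11.

[18] X.-B. Lin, Proc. Roy. Soc. Edinburgh A 116 (1990) 295.
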